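\documentclass[10pt]{amsart}
\usepackage{amssymb,mathtools}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Example}{Example}[section]

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\SL}{SL}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\PP}{\mathbb{P}^1}
\newcommand{\M}{\mathcal{M}}

\title[Roth's theorem for algebraic power series]
{On the undecidability of Roth's theorem for algebraic power series over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that no algorithm decides whether an algebraic Laurent series over a
finite field has irrationality exponent $2$, that is, whether it satisfies the
conclusion of Roth's theorem. This holds in every odd characteristic $p$, and
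already for the elements of one fixed finite extension of $\Fp(z)$. Over the
constant field $\Fp(s)$, it is also undecidable whether an algebraic series has
bounded partial quotients. The proof makes the Hankel determinants of a lacunary
automatic sequence simulate a Turing machine.
\end{abstract}

\maketitle

\section{Introduction}
\subsection{Background}
The subject of this article is the continued fraction expansion of algebraic
Laurent series in finite characteristic, and how much of it can be determined
from an equation of the series. Definitions are collected in
subsection~\ref{prel}.

The coefficients of such a series are well understood. By the theorem of
Christol, Kamae, Mend\`es France and Rauzy \cite{CKMR} they form an automatic
sequence, and the automaton can be computed from the equation. The partial
quotients have resisted any comparable description. The first question about them
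is how fast they grow. Roth's theorem \cite{Roth} says that every irrational real
algebraic number has irrationality exponent $2$, and Uchiyama \cite{Uch} proved
the same for algebraic Laurent series in characteristic $0$. In characteristic
$p$ there are series of both kinds. Mahler \cite{Mahler} observed in 1949 that
$\sum_t z^{-p^t}$ is algebraic of exponent $p$, while in 1976 Baum and Sweet
\cite{BS} found a cubic series with bounded partial quotients.

Which algebraic series satisfy Roth's theorem? Most known results concern
hyperquadratic series, those which are M\"obius images of one of their Frobenius
powers. Mills and Robbins \cite{MR} expanded many of them. By work of Voloch
\cite{Voloch} and de Mathan \cite{dM} their exponents are rational, and Schmidt
\cite{Schmidt} and Thakur \cite{Thakur} showed that every rational number greater
than $2$ occurs. For the other series, Lasjaunias and de Mathan \cite{LdM} proved
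the analogue of Thue's bound, and Firicel \cite{Firicel} used automata to bound
the exponent and in some cases to compute it.

Hu and Han \cite{HH} brought automatic proofs into the subject. They conjectured
that the Thue-Morse and period-doubling continued fractions are algebraic in
characteristic $2$, and wrote a program which guesses and proves individual
cases. These two conjectures were settled by Bugeaud and Han \cite{BH} and by Hu
and Lasjaunias \cite{HL}; see \cite{Hu,HK} for later developments. Each such
result certifies that a particular algebraic series satisfies Roth's theorem, and
one may hope for a general criterion, or at least for a method of certification
that always succeeds.

We show that neither exists.

\subsection{Preliminaries}\label{prel}
Throughout the article, $p$ is an odd prime.

\subsubsection{Continued fractions}
Let $K$ be a field. The degree of a non-zero element of $K((1/z))$ is the largest
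exponent of $z$ occurring in it, and $|\alpha|=2^{\deg\alpha}$. An irrational
$\alpha\in K((1/z))$ has a continued fraction expansion $[a_0;a_1,a_2,\ldots]$
with $a_j\in K[z]$, and convergents $P_j/Q_j$. Its \emph{irrationality exponent}
$\mu(\alpha)$ is the supremum of the $\mu$ for which $|\alpha-P/Q|<|Q|^{-\mu}$
has infinitely many solutions $P/Q\in K(z)$. We have
$$\mu(\alpha)=2+\limsup_{j\to\infty}
\frac{\deg a_{j+1}}{\deg a_1+\cdots+\deg a_j}.$$
We say that $\alpha$ \emph{satisfies Roth's theorem} if $\mu(\alpha)=2$.

\subsubsection{Hankel determinants}
For $\beta=\sum_{n\geq1}b_nz^{-n}$, put $H_0(\beta)=1$ and
$$H_m(\beta)=\det(b_{i+j-1})_{1\leq i,j\leq m}.$$
We use two classical facts. First, if $\beta$ is irrational, the degrees of the
$Q_j$ are exactly the integers $m$ with $H_m(\beta)\neq0$, and
$\deg(Q_j\beta-P_j)=-\deg Q_{j+1}$; see for example \cite{Han}. Second, if
$(\sum_{i\geq0} g_iX^i)(\sum_{i\geq0} g^*_iX^i)=1$ and $g_0=1$, then
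\begin{equation}\label{eq:JT}
\det(g_{l-i+j})_{1\leq i,j\leq m}=\pm\det(g^*_{m-i+j})_{1\leq i,j\leq l}
\qquad(l,m\geq0),
\end{equation}
where coefficients of negative index are $0$. This is the equality of the two
Jacobi-Trudi determinants of a rectangular partition \cite[I.3]{Mac}.

\subsubsection{Turing machines}
We fix a deterministic Turing machine $\M$ with one tape, infinite to the right,
whose head never leaves the tape. Its inputs $x$ are the non-empty words over
$\{1,2\}$. We choose $\M$ so that the set of inputs on which it halts is
undecidable. For finite automata and regular languages we refer to \cite{AS}.

\subsection{Main results}
Given a power $q$ of $p$ and positive integers $n_1<\cdots<n_r$, put
$$\theta_k=\sum_{t\geq0}z^{-n_kq^t}\in\Fp((1/z))\qquad(1\leq k\leq r).$$
These series are algebraic, since $\theta_k^q=\theta_k-z^{-n_k}$.

\begin{Theorem}\label{th:main}
For every odd prime $p$ there exist $q,n_1,\ldots,n_r$, and an algorithm which
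computes from an input $x$ of $\M$ polynomials $c_1,\ldots,c_r$ over $\Fp$, such
that the algebraic series
$$\alpha_x=c_1(z)\theta_1+\cdots+c_r(z)\theta_r\in\Fp((1/z))$$
is irrational, and $\mu(\alpha_x)>2$ if and only if $\M$ halts on $x$.

In particular, it is undecidable whether an element of the fixed finite extension
$\Fp(z,\theta_1,\ldots,\theta_r)$ of $\Fp(z)$ satisfies Roth's theorem.
\end{Theorem}

\begin{Corollary}\label{cor:main}
No algorithm decides whether an algebraic series in $\Fp((1/z))$ satisfies Roth's
theorem, whether the series is given by its minimal polynomial and initial terms
or by an automaton. If ZFC is consistent, there is an algebraic series in
$\Fp((1/z))$ which satisfies Roth's theorem but for which ZFC does not prove it.
\end{Corollary}

Theorem~\ref{th:main} is obtained by specialization from a sharper dichotomy over
a larger field of constants.

\begin{Theorem}\label{th:K}
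Let $K=\Fp(s)$. The data in Theorem~\ref{th:main} can be chosen so that the
algebraic series
$$\beta_x=c_1(s)\theta_1+\cdots+c_r(s)\theta_r\in K((1/z))$$
has the following property. If $\M$ does not halt on $x$, then all the partial
quotients $a_1,a_2,\ldots$ of $\beta_x$ have degree $1$. If $\M$ halts on $x$,
then their degrees are unbounded.
\end{Theorem}

We leave two questions open. Our construction needs $q$ to be odd and says
nothing about characteristic $2$. We also do not know whether boundedness of the
partial quotients is decidable when the field of constants is finite.

The proof consists of four reductions. In Section~\ref{sec:affine} we simulate
$\M$ by finitely many affine maps of the line over a rational function field. In
Section~\ref{sec:chain} we replace them by a periodic sequence of unipotent
M\"obius maps, each of which may be applied or skipped. In
Section~\ref{sec:hankel} we build a lacunary series whose Hankel determinants run
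through all these choices. In Section~\ref{sec:exp} we pass from Hankel
determinants to the exponent.

\section{From Turing machine to affine maps}\label{sec:affine}
\subsection{Statement of the theorem}

\begin{Theorem}\label{th:affine}
There exist $u,h_1,\ldots,h_n\in\Fp(\sigma)$, where $u$ is a non-zero square,
$u(0)=0$ and $h_i(0)=1$, with the following property. From an input $x$ one can
compute $a\neq b$ and $b_1,\ldots,b_n$ in $\Fp(\sigma)$, all without pole at
$\sigma=0$, such that among the non-empty compositions of the maps
$$\Phi_i(y)=\frac{h_i^2}{u}\,y+b_i\qquad(1\leq i\leq n)$$
\begin{enumerate}
\item[(i)] some composition sends $a$ to $b$ if and only if $\M$ halts on $x$;
\item[(ii)] none sends $a$ to $a$, $b$ to $b$, or $b$ to $a$.
\end{enumerate}
\end{Theorem}

Checking a computation by making shifted copies of it cancel in a module is an
idea used by Lohrey and Steinberg \cite{LS} for metabelian groups. Here the shift
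comes from the identity $(1-u)^{p^e}=1-u^{p^e}$. The use of Frobenius powers to
prove undecidability is familiar from Hilbert's tenth problem \cite{Pheidas}.

\subsection{Proof}
For now $u$ is an indeterminate. The degree of a rational function is the degree
of its numerator minus that of its denominator.

Let $\Delta$ consist of the tape symbols of $\M$, the pairs (state, symbol), and
a separator $\#$. For $L>|x|$, the \emph{initial row} of width $L$ is $\#$
followed by the first $L-1$ cells of the initial configuration. Write the
successive rows of the computation one after the other, with the convention that
the head disappears if it moves onto $\#$. The resulting word
$\omega_0\omega_1\cdots$ satisfies
$$\omega_{i+L}=F(\omega_{i-1},\omega_i,\omega_{i+1})\qquad(i\geq0,\ \omega_{-1}=\#)$$
for a map $F$ depending only on $\M$. The halting state occurs in it if and only
if $\M$ halts on $x$ within $L-1$ cells.

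Let $\mathcal T=\{0,*\}\cup(\Delta\times\Delta\times\mathbb Z/2)$. We identify a
word of length $v$ over the alphabet $\Fp^{\mathcal T}$ with a vector
$V\in\Fp[u]^{\mathcal T}$ of degree less than $v$. Its first two coordinates are
$V_0$ and $V_*$, and $V(i)$ denotes the coefficient of $u^i$ in the remaining
ones. We write $[y,y']_i$ for the basis vector indexed by $(y,y',i\bmod 2)$. The
input $x=x_0x_1\cdots$ is encoded by $\sum x_ju^j$, and $I_x$ is the vector with
this polynomial in the coordinate $*$ and $0$ elsewhere.

Let $\mathcal L$ be the set of words $V$, of any length $v$, such that
\begin{itemize}
\item $V_0=1$, $V_*=0$, and $V(i)=[y_i,y_i']_i$ for $0\leq i<v$;
\item $y_i'=F(y_{i-1},y_i,y_{i+1})$ for $0\leq i<v-1$, where $y_{-1}=\#$;
\item some $y_i$ carries the halting state.
\end{itemize}
Let $\mathcal L'$ be the set of words $W$, of any length $w$, such that
\begin{itemize}
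\item $W_0=1-u^L$ for some $L\geq2$, and $W_*$ encodes an input of length less
than $L$;
\item for $i<L$, $W(i)$ has the form $[y,y']_i$, where $y$ is letter number $i$
of the initial row of that input;
\item for $L\leq i<w$, $W(i)$ has the form $[y,y']_i-[y'',y]_{i+1}$ or
$-[y'',y]_{i+1}$.
\end{itemize}
Both languages are regular and independent of $x$.

\begin{Lemma}\label{lem:code}
If $V\in\mathcal L$ and $W\in\mathcal L'$ satisfy
\begin{equation}\label{eq:prod}
W=W_0V+I_x,
\end{equation}
then $\M$ halts on $x$. If $\M$ halts on $x$, then \eqref{eq:prod} has such a
solution with $W_0=1-u^L$ and $L$ a power of $p$.
\end{Lemma}
\begin{proof}
Equation \eqref{eq:prod} shows that $W_*$ encodes $x$, that $W(i)=V(i)-V(i-L)$,
and that $w\geq v+L$. Hence $y_i=\omega_i$ for $i<L$. For $L\leq i<v$ the
coordinates of $W(i)$ have sum $0$, so $W(i)$ has the first of the two allowed
forms. As $p\neq2$, this gives $y_i=y'_{i-L}$. By induction $y_i=\omega_i$ for
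all $i<v$, and $\M$ halts. For the converse, let $L$ be a large power of $p$,
take $y_i=\omega_i$ and $y_i'=\omega_{i+L}$ with $v$ large, and define $W$, of
length $v+L$, by \eqref{eq:prod}. Since $L$ is odd, $W\in\mathcal L'$.
\end{proof}

Put $f=1-u$ and $g=1+u$. We consider vectors over $\Fp(u)$ with coordinates
indexed by $\mathcal T$, called the \emph{data}, and two further coordinates $A$
and $B$. To \emph{correct} a coordinate means to add to it any polynomial of
degree at most $3$, possibly $0$. A \emph{run} starts from the zero vector and
goes through six phases, each having at least one step. Every multiplication
applies to the whole vector.
\begin{enumerate}
\item Read a word $V\in\mathcal L$, starting from its highest letter. At each
step multiply by $u$, then add the letter to the data. At the end of the first
step, also add $u^4$ to $A$.
\item At each step multiply by $u$ or by $uf$.
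\item Read a word $W\in\mathcal L'$, starting from its highest letter. At each
step multiply by $u$, then subtract the letter from the data. At the end of the
first step, also add $u^{|x|+4}$ to $B$. At the end of the last step, also add
$I_x$ to the data.
\item At each step correct $A$ and $B$, then multiply by $u/f^2$.
\item At each step correct $A$, then multiply by $u/(f^2g^2)$.
\item At each step correct the data, then multiply by $ug^2/f^4$.
\end{enumerate}

\begin{Lemma}\label{lem:run}
Some run ends at the zero vector if and only if $\M$ halts on $x$.
\end{Lemma}
\begin{proof}
Let $v,w$ be the lengths of $V,W$, and let $\rho$ be the product of the
multipliers of phases 2 and 3. It is a polynomial of degree at least $w$. After
phase~3,
$$\text{data}=\rho V-W+I_x,\qquad A=\rho\,u^{v+3},\qquad B=u^{w+|x|+3}.$$
Let $J_1,J_2$ be the numbers of steps in phases 4 and 5, and put $J=2J_1+2J_2$.
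The multipliers of phases 4, 5 and 6 have degrees $-1$, $-3$ and $-1$.

Suppose that the run ends at zero. A correction does not change a degree greater
than $3$. Since $B$ vanishes after phase 4 and $A$ after phase 5, we get
\begin{equation}\label{eq:lengths}
w+|x|<J_1,\qquad v+\deg\rho<J_1+3J_2.
\end{equation}
A pole of the data at $f=0$ survives phase 6. Therefore
\begin{equation}\label{eq:cong}
\rho V-W+I_x\equiv0\pmod{f^J}.
\end{equation}
The coordinate $0$ gives $\rho\equiv W_0\pmod{f^J}$. As
$\deg W_0<w\leq\deg\rho$, it follows that $\deg\rho\geq J$. Now
\eqref{eq:lengths} yields $v<J_2-J_1$, and so $v+w+|x|<J$. By \eqref{eq:cong} the
two sides of \eqref{eq:prod} are congruent modulo $f^J$, and both have degree
less than $J$. They are equal, and $\M$ halts by Lemma~\ref{lem:code}.

Conversely, suppose that $\M$ halts, and take $V,W$ from Lemma~\ref{lem:code}, so
that $W_0=f^L$. Let $M$ be a large power of $p$. In phase 2, multiply $L$ times
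by $uf$ and $M-w-L$ times by $u$. Then $\rho=u^Mf^L$, and after phase 3 the data
equal
$$(u^M-1)f^LV=-f^{M+L}V.$$
Take $J_1=w+|x|+1$ and $J_2=(M+L)/2-J_1$. In phases 4 and 5, correct a coordinate
to $0$ if its degree is at most $3$, and otherwise make it divisible by $f^2g^2$.
Then $A$ and $B$ remain polynomials, and $B$ vanishes after phase 4. For large
$M$ we have $v+M+L\leq J_1+3(J_2-1)$, so $A$ vanishes after phase 5. At that
moment the data lie in $\Fp[u,1/g]$, because $J=M+L$.

In phase 6, correct each data coordinate so that it becomes divisible by $f^4$ in
$\Fp[u,1/g]$. It stays in this ring, the order of its pole at $g=0$ decreases
until there is none, and its degree decreases as long as it exceeds $3$. It thus
becomes a polynomial of degree at most $3$, and the next correction makes it~$0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:affine}]
Since $\mathcal L$ and $\mathcal L'$ are regular, the runs are the paths from a
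vertex $o$ to another vertex $o'$ in a finite directed graph whose edges carry
maps $Y\mapsto\lambda Y+C$. We may assume that no edge enters $o$ and none leaves
$o'$. Only the vectors $C$ depend on $x$, and every multiplier $\lambda$ has a
simple zero at $u=0$.

We first get rid of the graph. Add a vector $Z$ with one coordinate for each
vertex $\tau$, and let $\mathbf e_\tau$ be the corresponding basis vector. Let an
edge from $\tau$ to $\tau'$ act by
$$(Y,Z)\longmapsto
\bigl(\lambda Y+C,\ \lambda(Z-\mathbf e_\tau)+\mathbf e_{\tau'}\bigr).$$
Apply an arbitrary sequence of edges $\tau_t\to\tau_t'$, with multipliers
$\lambda_t$ $(1\leq t\leq m)$, to $Z=\mathbf e_{\tau_0'}$. The result equals
$\mathbf e_{\tau_{m+1}}$ if and only if
$$\sum_{t=0}^m(\mathbf e_{\tau'_t}-\mathbf e_{\tau_{t+1}})\,
\lambda_{t+1}\cdots\lambda_m=0.$$
The products have distinct orders at $u=0$. Hence this happens exactly when the
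edges form a path from $\tau_0'$ to $\tau_{m+1}$. Put $b=(0,\mathbf e_o)$ and
$a=(0,\mathbf e_{o'})$, and let the $\Phi_i$ be the inverses of the edge maps.
Then (i) follows from Lemma~\ref{lem:run}, and (ii) from the assumption on $o$
and $o'$.

We now reduce the dimension to one. Let $D$ be the number of coordinates, and set
$$u=\Bigl(\frac{2\sigma^D}{1+\sigma^{2D}}\Bigr)^2,\qquad\text{so that}\qquad
f=\Bigl(\frac{1-\sigma^{2D}}{1+\sigma^{2D}}\Bigr)^2.$$
The field $\Fp(\sigma)$ has degree $4D$ over $\Fp(u)$. Sending the basis vectors
to $1,\sigma,\ldots,\sigma^{D-1}$ embeds $\Fp(u)^D$ linearly in $\Fp(\sigma)$.
As the linear parts of the $\Phi_i$ are scalars, they extend to affine maps of
$\Fp(\sigma)$. Each of the five multipliers has the form $u/h^2$ with $h(0)=1$.
Finally, multiplying $a$, $b$ and all the $b_i$ by the same power of $\sigma$
removes their poles at~$0$.
\end{proof}

\section{From affine maps to chains}\label{sec:chain}
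\subsection{Statement of the theorem}
From now on $K=\Fp(s)$. A \emph{chain} of period $\ell$ consists of a matrix
$T\in\SL_2(K)$, points $\eta_j\in\PP(K)$ and unipotent matrices
$U_j\in\SL_2(K)$, possibly equal to the identity, such that for all
$j\in\mathbb Z$
$$\eta_j\neq\eta_{j+1},\qquad U_j\eta_j=\eta_j,\qquad
\eta_{j+\ell}=T^{-1}\eta_j,\qquad U_{j+\ell}=T^{-1}U_jT.$$
A \emph{collision} is an equality
$$U_{j-1}^{\varepsilon_{j-1}}\cdots U_{i+1}^{\varepsilon_{i+1}}\,\eta_i=\eta_j
\qquad\text{with } i<j\text{ and all }\varepsilon_l\in\{0,1\}.$$

\begin{Theorem}\label{th:chain}
From an input $x$ one can compute a chain which has a collision if and only if
$\M$ halts on $x$. Its period is even. Neither the period nor the set of $j$ for
which $U_j$ is the identity depends on $x$.
\end{Theorem}

\subsection{Proof}
We shall write each $\Phi_i$ as $T$ times a product of two unipotent matrices,
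in such a way that any other choice of matrices within a period sends the point
close to $\infty$, from where it cannot return.

For $\gamma\neq0,\pm1$, the matrices
$$U=\frac1{\gamma+1}\begin{pmatrix}2\gamma&1-\gamma\\ \gamma-1&2\end{pmatrix},
\qquad
U'=\frac1{\gamma+1}\begin{pmatrix}2\gamma&\gamma(\gamma-1)\\
(1-\gamma)/\gamma&2\end{pmatrix}$$
have determinant $1$, trace $2$ and no zero entry. They fix $1$ and $-\gamma$
respectively, and $U'U$ acts as $\xi\mapsto\gamma^2\xi$. Conjugating by
$\xi\mapsto\zeta+y\xi$, where $y\neq0$, we obtain two unipotent matrices with
fixed points $\zeta+y$ and $\zeta-\gamma y$. Applied in this order, they give the
dilation of ratio $\gamma^2$ and centre $\zeta$. We call these two matrices,
together with their fixed points, the \emph{pair} with parameters
$(\gamma,\zeta,y)$.

Consider a list of $n$ pairs, that is, of $2n$ points each with its matrix. A
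\emph{path} starts either before the list at a given point, or at one of the $2n$
places with the point of that place. At each later place, its current point is
first compared with the point of the place, and then either moved by the matrix
of the place or left alone. If the comparison gives equality, we say that the
path \emph{hits} the list.

\begin{Lemma}\label{lem:model}
There exist $y_1,\ldots,y_n\in K^\times$ such that the list of pairs with
parameters $(s,0,y_i)$ has the following properties, for paths which start at
$1$, at $\infty$, or at a place of the list.
\begin{enumerate}
\item[(a)] No path hits the list.
\item[(b)] A path ends at $s^2$ only if it starts before the list at $1$, and
uses both matrices of one pair and no other matrix.
\end{enumerate}
\end{Lemma}
\begin{proof}
We need finitely many inequalities and $K$ is infinite, so we may treat the $y_i$
as indeterminates. A path arriving at pair $i$ with the point $\xi$ can hit it
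only if $\xi\in\{y_i,-sy_i,-y_i/s\}$, but $\xi$ does not depend on $y_i$. Also
$y_i\neq-sy_i$. This proves (a).

If a path starts inside pair $i$, it leaves the pair at $y_i$, $s^2y_i$ or
$-sy_i$. If it arrives with the point $\xi$ and uses exactly one matrix of the
pair, it leaves at $y_iU(\xi/y_i)$ or $y_iU'(\xi/y_i)$, where $\gamma=s$. Since
$U$ and $U'$ have no zero entry, the outgoing point depends on $y_i$ in all these
cases. The later matrices do not involve $y_i$, so the end point also depends on
$y_i$. Every remaining path starts at $1$ or $\infty$ and uses some number $m$ of
complete pairs. It ends at $s^{2m}$ or $\infty$. This proves~(b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:chain}]
Take the data of Theorem~\ref{th:affine}, and embed $\Fp(\sigma)$ in $K$ by
$\sigma=s^{2N}$, with $N$ large. Let $\ord$ be the order at $s=0$; limits refer
to this valuation. We use the coordinate $\xi=1+s^Ny$. Then $a$ and $b$ become
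$\tilde a=1+s^Na$ and $\tilde b=1+s^Nb$, and $\Phi_i$ becomes
$$\tilde\Phi_i(\xi)=1+\frac{h_i^2}{u}(\xi-1)+s^Nb_i.$$
Say that $\xi$ is \emph{near} if $\xi=1+s^Ny$ with $y\in\Fp(\sigma)$ and
$\ord y\geq0$, and \emph{far} if $\xi=\infty$ or $\ord\xi\leq-N$. The points
$\tilde a,\tilde b$ are near. The orders of the non-zero elements of
$\Fp(\sigma)$ are multiples of $2N$, so $\tilde\Phi_i$ sends a near point to a
point which is near or far.

Let $T(\xi)=(\xi-s^2)/(s^2u)$. Since $u$ is a square, this map comes from
$\SL_2(K)$. The map
$$T^{-1}\tilde\Phi_i(\xi)=s^2h_i^2\,\xi+s^2(1-h_i^2+u+us^Nb_i)$$
is a dilation of ratio $(sh_i)^2$, with some centre $\zeta_i$. One period of our
chain consists of $\tilde a$ and $\tilde b$, each with the identity matrix,
followed by the list of pairs with parameters $(sh_i,\zeta_i,y_i)$,
$1\leq i\leq n$. Thus $\ell=2n+2$. To look for collisions we may go round this
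one period repeatedly, applying $T$ at the end of each round. A round that uses
both matrices of pair $i$ and no other pair has the effect of $\tilde\Phi_i$.

As $N\to\infty$ we have $h_i\to1$ and $\zeta_i\to0$, while near points tend
uniformly to $1$ and far points to $\infty$. The finitely many inequalities of
Lemma~\ref{lem:model} persist under small perturbations. Hence there is a
constant $C$ such that the following holds for all $N$ beyond a computable bound.
A path starting at a near point, at a far point, or at a place of the list does
not hit the list; and it ends at $\infty$ or at a point $\xi$ with
$\ord(\xi-s^2)\leq C$, unless it starts at a near point and uses exactly one
complete pair and nothing else. Since $\ord u\geq2N$, for $N\geq C$ the map $T$
sends all these non-exceptional end points to far points. In particular,
consecutive points of the chain are distinct.

So a point which is far at the beginning of a round is far at the beginning of
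every later round, and causes no collision. The same is true, after the first
round, of a point coming from the list. A collision must therefore start at
$\tilde a$ or $\tilde b$, undergo one of the $\tilde\Phi_i$ in each round, and
end at $\tilde a$ or $\tilde b$. Conversely, a composition of the $\Phi_i$ that
sends $a$ to $b$ gives a collision. We conclude by Theorem~\ref{th:affine}.
\end{proof}

\section{From chains to Hankel determinants}\label{sec:hankel}
\subsection{Statement of the theorem}

\begin{Theorem}\label{th:hankel}
From a chain of even period one can compute a power $q$ of $p$, an integer $r$,
and a series
$$\beta=\sum_{k\geq1}c_kz^{-n_k},\qquad 1=n_1<n_2<\cdots,\quad
n_{k+r}=qn_k,\quad c_{k+r}=c_k\in\Fp[s]\setminus\{0\},$$
with the following properties. If the chain has no collision, then
$H_m(\beta)\neq0$ for all $m$. If it has a collision, then $H_m(\beta)$ vanishes
on arbitrarily long intervals of integers $m$. The numbers $q$, $r$ and $n_k$
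depend only on the period and on the set of $j$ for which $U_j$ is the identity.
\end{Theorem}

\subsection{Proof}
Let $n_1=1$, $n_2=2$, $n_3,\ldots$ be an increasing sequence of integers. Put
$\delta_1=0$ and $\delta_k=2n_{k-1}-n_k$ for $k\geq2$. We call the sequence
\emph{admissible} if, whenever $\delta_k\neq0$,
\begin{enumerate}
\item[(A1)] $\delta_k$ is a term of the sequence, and
$\delta_k\leq n_{k-1}-n_{k-2}$;
\item[(A2)] there is an index $l$ with $\delta_l=0$ and
$\delta_k\leq n_l<n_{k-1}$.
\end{enumerate}
An admissible sequence satisfies
\begin{equation}\label{eq:gaps}
n_{k-1}+n_{k-2}\leq n_k\quad(k\geq3),\qquad
\tfrac32\,n_{k-1}\leq n_k\leq2n_{k-1}\quad(k\geq2).
\end{equation}
When all $\delta_k$ vanish, $\sum c_kz^{-n_k}$ is one of the folded continued
fractions studied in \cite{PS}. The next lemma describes the effect of a non-zero
$\delta_k$.

\begin{Lemma}\label{lem:fold}
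Let $(n_k)$ be admissible and $\beta=\sum c_kz^{-n_k}$ with $c_k\in K$. Suppose
that $n_k<2m\leq n_{k+1}$ and $c_k\neq0$. Then
$$H_m(\beta)=\pm c_k^{2m-n_k}H_{n_k-m}(\beta'),$$
where $\beta'=\beta$ if $\delta_k=0$, and
$\beta'=\beta-(c_{k-1}^2/c_k)\,z^{-\delta_k}$ otherwise.
\end{Lemma}
\begin{proof}
Put $N=n_k$ and $l=N-m$. Then $l\geq0$ by \eqref{eq:gaps}. Let
$$E=\sum_{j<k}\frac{c_j}{c_k}X^{N-n_j},\qquad 1+E=\sum g_iX^i,\qquad
(1+E)^{-1}=\sum g_i^*X^i.$$
The coefficients $c_j$ with $j>k$ do not occur in $H_m(\beta)$. Reversing the
columns, applying \eqref{eq:JT}, and reversing the columns again, we get
$$H_m(\beta)=\pm c_k^m\det(g_{l-i+j})_{1\leq i,j\leq m}
=\pm c_k^m\det(g^*_{N-(i+j-1)})_{1\leq i,j\leq l}.$$
By \eqref{eq:gaps} we have $E^3\equiv0$ and
$E^2\equiv(c_{k-1}/c_k)^2X^{N-\delta_k}$ modulo $X^N$ (for $k=1$, simply $E=0$).
Hence, for $1\leq n<N$, the element $-c_kg^*_{N-n}$ is the coefficient of
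$z^{-n}$ in $\beta'$. Since $2l-1<N$, the last determinant equals
$\pm c_k^{-l}H_l(\beta')$.
\end{proof}

\begin{Example}
If the sequence begins with $1,2,4,7$, three applications of the lemma give
$H_4(\beta)=\pm c_4c_3^2\,(c_1-c_3^2/c_4)$.
\end{Example}

Assume now that all $c_k$ are non-zero. For a finite set $S$ of indices, define
by descending induction, as long as the results are non-zero, the \emph{values}
\begin{equation}\label{eq:values}
\gamma_k=c_k-\sum_{l\in S,\ \delta_l=n_k}\frac{\gamma_{l-1}^2}{\gamma_l}.
\end{equation}
This makes sense because $\delta_l=n_k$ implies $l\geq k+2$, and $\gamma_k=c_k$
for large $k$. If we reach an index $k$ with $\gamma_k=0$, we say that $S$
\emph{fails at $k$}.

\begin{Lemma}\label{lem:fail}
If no set fails, then $H_m(\beta)\neq0$ for all $m$. If some set fails at
$k\geq2$, then $H_m(\beta)=0$ for all integers $m$ in an open interval of length
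at least $(n_k-n_{k-1})/2$.
\end{Lemma}
\begin{proof}
Given $m\geq1$, take $k$ with $n_k<2m\leq n_{k+1}$, replace $m$ by $n_k-m<n_k/2$,
and repeat until $m=0$. The indices $k$ that occur are decreasing; let $S$ be
their set. Repeated use of Lemma~\ref{lem:fold} shows that $\pm H_m(\beta)$ is a
product of powers of the values $\gamma_k$, $k\in S$. This proves the first
assertion.

Suppose that $S$ fails at $k$. Remove from $S$ the indices $l\leq k$, and add to
it all $l$ with $k<l<\max S$ and $\delta_l=0$. This does not change $\gamma_l$
for $l\geq k$. Write $S=\{k_1<\cdots<k_t\}$ and $k_0=k$, and define open
intervals
$$I_0=(n_{k-1},\,n_{k+1}/2),\qquad I_i=n_{k_i}-I_{i-1}\quad(1\leq i\leq t).$$
By \eqref{eq:gaps} their common length is at least $(n_k-n_{k-1})/2$. We claim
that
$$I_i\subset(n_{k_i}/2,\ n_{k_i+1}/2).$$
This is clear for $i=0$. If it holds for $i-1$, then the elements of $I_i$ lie
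strictly between $n_{k_i}/2$ and $n_{k_i}-n_{k_{i-1}}/2$. It remains to see that
$\delta_{k_i+1}\leq n_{k_{i-1}}$. If $\delta_{k_i+1}\neq0$, then (A2) gives
$l<k_i$ with $\delta_l=0$ and $\delta_{k_i+1}\leq n_l$. Either $l\leq k$ or
$l\in S$, so $l\leq k_{i-1}$. The claim follows.

For an integer $m\in I_t$, we can therefore apply Lemma~\ref{lem:fold} with the
indices $k_t,\ldots,k_1$. We find that $H_m(\beta)$ is a multiple of
$H_{m_0}(\beta_0)$, where $m_0\in I_0$, the series $\beta_0$ is supported on
$(n_j)$, and its coefficient of $z^{-n_k}$ is $\gamma_k=0$. The last row of
$H_{m_0}(\beta_0)$ consists of the coefficients of $z^{-n}$ with
$m_0\leq n<2m_0$. All these $n$ lie strictly between $n_{k-1}$ and $n_{k+1}$, so
this row is zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:hankel}]
\emph{Step one: coordinates.}
Choose linear forms $\Lambda_j$ on $K^2$ with kernel $\eta_j$ and
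$\Lambda_{j+\ell}=\Lambda_j\circ T$. The determinants
$w_j=\det(\Lambda_{j-1},\Lambda_j)$ are non-zero and have period $\ell$. The
function $\psi_j=\Lambda_j/(w_j\Lambda_{j-1})$ is a coordinate on $\PP$ with zero
$\eta_j$ and pole $\eta_{j-1}$. From
$$w_j\Lambda_{j+1}+w_{j+1}\Lambda_{j-1}
=\det(\Lambda_{j-1},\Lambda_{j+1})\,\Lambda_j,$$
and because $U_j$ is unipotent and fixes the pole of $\psi_{j+1}$, we obtain
\begin{equation}\label{eq:psi}
\psi_{j+1}=d_j-\frac{e_j^2}{\psi_j},\qquad
\psi_{j+1}\circ U_j=\psi_{j+1}+t_j,
\end{equation}
where $e_j=1/w_j$, and $d_j,t_j\in K$ have period $\ell$. Here $t_j=0$ exactly
when $U_j$ is the identity. If some $d_j$ is zero, then $\eta_{j-1}=\eta_{j+1}$
is a collision. We treat this case at the end, and assume for now that all $d_j$
are non-zero.

\smallskip
\emph{Step two: exponents.}
The sequence $(n_k)$ is made of blocks numbered $i=0,1,\ldots$, and block $i$ is
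attached to the index $j=-i$ of the chain. Its first term $R_i$ is called its
\emph{register}, and $R_0=1$. For $0\leq i\leq\ell-2$, with $R=R_i$, the block is
\begin{align*}
&R,\ 2R,\ 4R&&\text{and } R_{i+1}=7R,&&\text{if }t_j=0;\\
&R,\ 2R,\ 4R,\ 7R,\ 14R&&\text{and } R_{i+1}=27R,&&\text{if }t_j\neq0.
\end{align*}
Block $\ell-1$ begins in the same way, with $R=R_{\ell-1}$, and is then
prolonged. Note that $R\equiv3\pmod4$, because $\ell$ is even. Let
$Y\in\{4R,14R\}$ be the last term written so far. By $\nu$ further steps, each of
the form $y\mapsto2y$ or $y\mapsto2y-2$, we can reach any even integer in
$(2^\nu(Y-2),2^\nu Y]$. The multiples of $\log_2p^2$ are dense modulo $1$, so
there are $\nu\geq1$ and a power $q$ of $p^2$ such that $(q+R)/2$ lies in this
interval. This number is even, since $q\equiv1\pmod 4$. We end the block with it
and put $R_\ell=q$. Let $r$ be the number of terms in the first $\ell$ blocks,
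and extend the sequence by $n_{k+r}=qn_k$.

The terms with $\delta\neq0$ are the following:
\begin{itemize}
\item the register $R_{i+1}$, with $\delta=R_i$;
\item the term $7R_i$ of a block with $t_j\neq0$, with $\delta=R_i$;
\item the terms obtained by $y\mapsto2y-2$, with $\delta=2$, and their multiples
by $q^t$, with $\delta=2q^t$.
\end{itemize}
Condition (A1) is immediate, and (A2) holds with $n_l=2R_i$ in the first two
cases and $n_l=2q^t$ in the third.

\smallskip
\emph{Step three: coefficients.}
In block $i$, with $j=-i$, give the register the coefficient $d_j$ and the last
term the coefficient $e_j$. If $t_j\neq0$, give $7R_i$ the coefficient $-1/t_j$.
All other terms receive the coefficient $1$, except the terms $2q^t$, which
receive a common coefficient $c$.

In \eqref{eq:values}, only the registers and the terms $2q^t$ can have a value
different from their coefficient. The value at $2q^t$ enters no other value,
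since $\delta=0$ at $2q^t$ and at $4q^t$. It equals $c$ minus an element of a
finite set which contains $0$ and does not depend on $c$, $t$ or $S$. We choose
$c$ outside this set. Then a set can fail only at a register.

Let $\varepsilon_j=1$ if $t_j\neq0$ and the index of $7R_i$ is in $S$, and
$\varepsilon_j=0$ otherwise. If the index of $R_{i+1}$ is not in $S$, then by
\eqref{eq:psi} the value at $R_i$ is
$$d_j+\varepsilon_jt_j=\psi_{j+1}(U_j^{\varepsilon_j}\eta_{j-1}).$$
If that index is in $S$, and the value at $R_{i+1}$ is $\psi_j(\xi)\neq0$, then
the value at $R_i$ is
$$d_j+\varepsilon_jt_j-\frac{e_j^2}{\psi_j(\xi)}
=\psi_{j+1}(U_j^{\varepsilon_j}\xi).$$
Since $\psi_{j+1}$ vanishes only at $\eta_{j+1}$, a set which fails gives a
collision. Conversely, a collision can be translated by multiples of $\ell$ so
that its indices are as negative as we wish. The set $S$ which reproduces it
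fails at the register where the collision ends, or at a higher one. Thus there
are sets failing at arbitrarily large $k$. As $n_k-n_{k-1}\to\infty$,
Lemma~\ref{lem:fail} gives the assertions about $H_m(\beta)$.

If some $d_j$ is zero, we keep the same exponents and replace all $d_j$ and $e_j$
by $1$. A set consisting of the index of one register $R_{i+1}$ then fails at
$R_i$, and again there are arbitrarily long intervals of zeros.

Finally we multiply $\beta$ by a common denominator of its coefficients, which
does not affect the vanishing of any $H_m(\beta)$.
\end{proof}

\section{From Hankel determinants to the exponent}\label{sec:exp}
The argument of this section adapts the one by which Bugeaud \cite{Bugeaud}
computed the irrationality exponent of the Thue-Morse-Mahler numbers; see also
\cite{BHWY}.

Let $\beta=\beta(s,z)$ be a series of the form given in Theorem~\ref{th:hankel},
and put
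$$\alpha=\beta(z,z)=\sum_{k\geq1}c_k(z)z^{-n_k}\in\Fp((1/z)).$$
Both series have infinitely many non-zero terms and arbitrarily long gaps, so
they are irrational.

\begin{Lemma}\label{lem:exp}
If $H_m(\beta)$ vanishes for two consecutive values of $m$, then
$\mu(\alpha)>2$. If it never vanishes, then $\mu(\alpha)=2$.
\end{Lemma}
\begin{proof}
Let $m<m'$ be two successive indices of non-zero Hankel determinants. After
clearing denominators, the corresponding convergent of $\beta$ gives
$P,Q\in\Fp[s,z]$ with $\deg_zQ=m$ and $\deg_z(Q\beta-P)=-m'$. The coefficients of
$Q\beta-P$ are polynomials in $s$ of bounded degree. Under the substitution
$(s,z)\mapsto(z,z^{q^t})$ with $t$ large, $Q$ and $Q\beta-P$ therefore become
series of degrees $mq^t+O(1)$ and $-m'q^t+O(1)$. Moreover
$$\alpha-\beta(z,z^{q^t})=\sum_{k\leq tr}c_k(z)z^{-n_k}\in z^{-q^t}\Fp[z].$$
Hence for large $t$ there are $A,B\in\Fp[z]$ with
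\begin{equation}\label{eq:approx}
\deg B\leq(m+1)q^t+C,\qquad
\bigl|\deg(\alpha-A/B)+(m+m')q^t\bigr|\leq C,
\end{equation}
where $C$ does not depend on $t$. If two consecutive Hankel determinants vanish,
we can take $m'\geq m+3$, and then $\mu(\alpha)\geq(2m+3)/(m+1)>2$.

Suppose that none vanishes, so that always $m'=m+1$. Fix $m_0\geq1$, and choose
$C$ valid for all $m$ with $m_0\leq m\leq qm_0$. Among the numbers $mq^t$ with
$m$ in this range, the ratio of two consecutive ones is at most $1+1/m_0$. Let
$\varphi\in\Fp(z)$ have a denominator of large degree $D$. Take the least $mq^t$
greater than $D+2C$, and the fraction $A/B$ from \eqref{eq:approx}. If
$\varphi\neq A/B$, then
$$\deg(\varphi-A/B)\geq-D-(m+1)q^t-C>-(2m+1)q^t+C\geq\deg(\alpha-A/B).$$
So, whether or not $\varphi=A/B$,
$$\deg(\alpha-\varphi)\geq-(2m+1)q^t-C
\geq-\Bigl(2+\frac1{m_0}\Bigr)\Bigl(1+\frac1{m_0}\Bigr)(D+2C)-C.$$
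Thus $\mu(\alpha)\leq(2+1/m_0)(1+1/m_0)$ for every $m_0$, and $\mu(\alpha)=2$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{th:main} and \ref{th:K}]
Apply Theorem~\ref{th:hankel} to the chain of Theorem~\ref{th:chain}. The numbers
$q,n_1,\ldots,n_r$ do not depend on $x$, and the series obtained is
$\beta_x=\sum_{k\leq r}c_k(s)\theta_k$. If $\M$ does not halt on $x$, no Hankel
determinant of $\beta_x$ vanishes. If it halts, they vanish on arbitrarily long
intervals. The degrees of the partial quotients are the differences between
successive indices of non-zero Hankel determinants, so Theorem~\ref{th:K}
follows. Since $\alpha_x=\beta_x(z,z)$, Lemma~\ref{lem:exp} gives
Theorem~\ref{th:main}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Resultants give a non-zero polynomial annihilating $\alpha_x$. We factor it, and
compute terms of $\alpha_x$ until all irreducible factors but one are excluded.
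This yields the minimal polynomial, and the proof of Christol's theorem
\cite{CKMR} then yields an automaton; such computations are described in
\cite{HH}. The first assertion therefore follows from Theorem~\ref{th:main}.

That theorem is provable in ZFC, and so is every true statement of the form
``$\M$ halts on $x$''. If ZFC is consistent, it thus proves $\mu(\alpha_x)=2$
only when $\M$ does not halt on $x$. If it proved this for all such $x$, we could
decide whether $\M$ halts by running it while enumerating proofs. Hence for some
$x$ the equality $\mu(\alpha_x)=2$ is true and unprovable.
\end{proof}

\end{document}
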